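# A short proof of Szabó's theorem on the Nahm transform of parabolic connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szabó proved that the Nahm transform takes a parabolic connection on $\mathbb P^1$ with an adapted harmonic metric, logarithmic poles in $\mathbb C$ and a double pole at infinity to an object of the same kind, and he computed its singularity data. We give a short, self-contained proof of this theorem and of the inversion theorem. One explicit cocycle gives the upper bounds for the transformed metric at every puncture, and Liouville's theorem gives the lower bounds.

## 1. Introduction

### The theorem

Let $P=\{p_1,\dots,p_n\}\subset\mathbb C$, and give $X=\mathbb C\setminus P$ the Euclidean metric. Let $E$ be a holomorphic bundle of rank $r$ on $\mathbb P^1$ with a meromorphic connection, regular on $X$. Write $D$ for the flat connection on $X$ and $\nabla=D_{\partial/\partial z}$. We assume that there are holomorphic frames $(\tau^j_k)_k$ at $p_j$ and $(\tau_k^\infty)_k$ at $\infty$ with
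$$
\nabla\tau^j_k=\frac{\mu^j_k}{z-p_j}\tau^j_k+O(1),\qquad
\nabla\tau^\infty_k=\Big(\xi_{l(k)}+\frac{\mu^\infty_k}{z}\Big)\tau^\infty_k+O(z^{-2}).\tag{1}
$$
For meromorphic sections, $O(\cdot)$ refers to coefficients in such frames. Let $\hat P=\{\xi_1,\dots,\xi_{n'}\}$ be the set of distinct numbers $\xi_{l(k)}$, and let $\hat X=\mathbb C\setminus\hat P$.

Each frame vector has a *weight* $\beta^j_k$ or $\beta^\infty_k$ in $[0,1)$. The *parabolic structure* filters the fibre at each puncture by the spans of the frame vectors of weight $\ge\beta$. We assume:

> **(H)** For each $j$ there is $r_j<r$ with $\mu^j_k=\beta^j_k=0$ for $k\le r_j$. The numbers $\mu^j_k$ ($k>r_j$) and $\mu^\infty_k$ are not integers.

Let $h$ be a Hermitian metric on $E|_X$. Near a puncture, let $\gamma$ be the Gram matrix of the normalised frame $|z-p_j|^{-\beta^j_k}\tau^j_k$, respectively $|z|^{\beta^\infty_k}\tau^\infty_k$. The metric is *adapted* if $\gamma$ and $\gamma^{-1}$ are bounded at every puncture. Write $D=D^++\Phi$ with $D^+$ unitary and $\Phi$ self-adjoint. The metric is *harmonic* if $\sum_{i=1}^2[D_i^+,\Phi_i]=0$ in Euclidean coordinates.

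Put $D_\xi=D-\xi\,dz$. Let $Z_\xi$ be the space of $E$-valued $L^2$ one-forms that are $D_\xi$-closed as distributions on $X$. The first $L^2$-cohomology is
$$
H_\xi=Z_\xi/\{D_\xi u:\ u\in L^2,\ D_\xi u\in L^2\}.
$$
Let $\pi=\pi_\xi$ be the orthogonal projection onto the space $\mathcal H_\xi$ of *harmonic* (closed and coclosed) $L^2$ one-forms. The *Nahm transform* is
$$
\hat E_\xi=\mathcal H_\xi,\qquad \hat h=\text{the }L^2\text{ metric},\qquad \hat D=\pi\circ(\hat d-z\,d\xi),
$$
where $\hat d$ is the differential in $\xi$.

**Theorem.** *Assume (1) and (H), and let $h$ be an adapted harmonic metric.*

1. *For $\xi\in\hat X$ we have $\mathcal H_\xi\cong H_\xi$. These spaces form a smooth bundle of rank $\hat r=\sum_j(r-r_j)$. The connection $\hat D$ is flat, and its parallel sections near $\xi_0$ are the classes of $e^{(\xi-\xi_0)z}f$ with $f\in\mathcal H_{\xi_0}$. The metric $\hat h$ is harmonic.*

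2. *$(\hat E,\hat D)$ extends to a parabolic connection on $\mathbb P^1$ with punctures $\hat P\cup\{\infty\}$. It again satisfies (1) and (H), and $\deg\hat E=\deg E$. Its local data are as follows.*
   - *At $\xi_l$, the pairs (residue, weight) are $(-\mu_k^\infty,\beta_k^\infty)$ for the $k$ with $l(k)=l$, and $(0,0)$ for the remaining frame vectors.*
   - *At $\infty$, the triples $(\xi_{l(k)},\mu^\infty_k,\beta^\infty_k)$ are replaced by the triples $(-p_j,-\mu^j_k,\beta^j_k)$, for $1\le j\le n$ and $k>r_j$.*

3. *The metric $\hat h$ is adapted. In particular it determines the extension and the parabolic structure.*

4. *The transform of $(\hat E,\hat D,\hat h)$ is isomorphic, as a parabolic connection with metric, to the pull-back of $(E,D,h)$ by $z\mapsto-z$.*

This contains the main theorem of Szabó's thesis [S1, Theorems 1.6 and 1.17] and its inversion theorem [S1, Theorem 1.20]. The thesis also assumes that $\operatorname{Re}\mu\notin\mathbb Z$, and that the numbers $\mu-\beta$ are nonzero and distinct in each singular block. We do not need these assumptions. As in [S1], the metric $h$ is part of the data; for its existence see [BB].

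### Previous proofs

The proof in [S1] starts from the fine asymptotics of harmonic metrics [Si, BB] and proves a Fredholm theorem by gluing parametrices. It extends the transform over infinity using curvature decay and a theorem on doubly periodic instantons [BJ]. It then passes to Higgs bundles. There it finds the residues from the spectral curve, the weights by gluing model harmonic spinors, and the degree by Grothendieck–Riemann–Roch. Inversion uses several spectral sequences.

Later work simplified or extended parts of this.

- Aker and Szabó [AS] gave a simpler, algebraic construction for Higgs bundles. It does not treat the metrics.
- Szabó [S2] identified the transform with the minimal Fourier–Laplace transform, relying on [S1].
- The papers [S3, S4] allow certain non-semisimple residues, which we do not consider. The closest to our approach is [S4]. It uses a de Rham complex and a non-integrality hypothesis like (H). It relies on the Fredholm theory of [S1, S3], quotes flatness and harmonicity from [S1], and returns to Higgs bundles to estimate the weights.
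- Sabbah [Sa1] treated connections that are regular at infinity, using polarised twistor $\mathcal D$-modules.

### What is new

The contribution is the proof. It uses no result of the papers above and none of the machinery just listed. There are three simplifications.

- The extension of $\hat E$ and its polar parts are read off from leading terms of Laurent series (§2).
- Two elementary inequalities and one Cauchy transform compute $H_\xi$ (§3). No estimate on derivatives of $h$ is needed anywhere.
- The cocycle (7) gives sharp upper bounds for $\hat h$, both at $\hat P$ and at $\infty$. Liouville's theorem, applied to $\log\det\hat h$, makes them two-sided (§5).

Several ingredients are borrowed ideas. The module in §2 is the minimal extension, and its lattices are those familiar from the Fourier–Laplace transform [M, Sa2, S2]. Lemma 3(a) is a Hardy inequality of Laptev–Weidl type [LW]. Lemma 6 follows Agmon's method [A]. Proposition 8 is the usual ADHM–Nahm computation [DK], in integrated form. The idea of estimating weights on one side only and finishing with a degree argument goes back, as far as I know, to [BJ]; compare [S4, §9].

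Beyond basic algebra, Sobolev spaces and Hilbert spaces, we use the following textbook facts.

- Formal power series solutions of a linear differential system with a simple pole converge.
- A holomorphic bundle on $\mathbb P^1$ is a sum of line bundles. Its degree is minus the sum of the traces of the residues of any meromorphic connection.
- For a flat bundle on a punctured disc with monodromy $\mathsf m$, the de Rham groups $H^0$ and $H^1$ are the kernel and cokernel of $\mathsf m-1$.
- (Liouville) A subharmonic function that is bounded above on the complement of a finite subset of $\mathbb C$ is constant.

We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$ norms. We normalise $|dz|=1$, which only changes $\hat h$ by a constant factor.

## 2. The algebraic transform

### Splitting at $p_j$

The residue at $p_j$ has no nonzero integer eigenvalue. So the power series recursion shows that each $\tau^j_k(p_j)$ with $k\le r_j$ extends to a holomorphic flat section. These sections span a subbundle $E^{\rm reg}$. Likewise, the first $r_j$ vectors of the dual basis extend to flat sections of $E^*$. Let $E^{\rm sing}$ be their common kernel. Then $E=E^{\rm reg}\oplus E^{\rm sing}$ near $p_j$, and $D$ preserves both summands.

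We may therefore assume that the $\tau^j_k$ with $k\le r_j$ are flat and that the others span $E^{\rm sing}$. This changes the frame by a matrix $1+O(z-p_j)$. Such a change preserves (1) and the parabolic structure. It also preserves adaptedness, because the weights differ by less than $1$.

### The module

Let $M$ be the space of meromorphic sections of $E$ on $\mathbb P^1$ that are holomorphic on $X$ and whose $E^{\rm reg}$-components are holomorphic at each $p_j$. It is stable under $z$ and $\nabla$. Define:

- $M_m$: the elements of $M$ that are $O(z^m)$ at infinity;
- $V$: the elements of $M$ with no pole on $P$;
- $V'$: the elements of $V$ whose $E^{\rm sing}$-components vanish on $P$.

Then $\nabla M_m\subset M_m$ and $\nabla V'\subset V$, and $V\cap M_m$ has finite dimension. We make $M$ a $\mathbb C[\xi]$-module by $q(\xi)\cdot s=q(\nabla)s$.

For $k>r_j$, choose $\sigma_{jk}\in V$ that equals $\tau^j_k(p_j)$ at $p_j$ and vanishes to second order at the other points of $P$. Put $\mu=\mu^j_k$. By (1), for $i\ge0$,
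$$
\nabla^i\sigma_{jk}=\mu(\mu-1)\cdots(\mu-i+1)\,(z-p_j)^{-i}\tau^j_k+O\big((z-p_j)^{1-i}\big).\tag{2}
$$
At any other $p\in P$ we have $\nabla^i\sigma_{jk}=O((z-p)^{2-i})$.

At infinity, put
$$
A=\operatorname{diag}(\xi_{l(k)}),\qquad B=\operatorname{diag}(\mu^\infty_k),\qquad a(x)=\prod_l(x-\xi_l).
$$
In the frame $\tau^\infty$ we have $\nabla=A+(\partial_z+B/z)+O(z^{-2})$. The first two terms commute, and $a(A)=0$. So if $s=z^mv+O(z^{m-1})$ with $v\in\mathbb C^r$, then
$$
\nabla s=z^mAv+O(z^{m-1}),\qquad a(\nabla)s=z^{m-1}a'(A)(m+B)v+O(z^{m-2}).\tag{3}
$$
By (H), the coefficient in (2) is nonzero and the diagonal matrix $a'(A)(m+B)$ is invertible.

**Lemma 1.**

(a) *The $\nabla^i\sigma_{jk}$ form a basis of the vector space $M/V'$.*

(b) *For every $m\in\mathbb Z$, the leading coefficient identifies $M_m/M_{m-1}$ with $\mathbb C^r$.*

(c) *The module $M$ is torsion-free, $M_{-1}$ is free of rank $\hat r$, and $M_{-1}[1/a]=M[1/a]$.*

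*Proof.* Part (a) follows from (2) by induction on the order of the poles on $P$.

Part (b) holds for large $m$, since $E$ is a sum of line bundles. Applying $a(\nabla)$ and using (3) passes from $m$ to $m-1$.

By (3), $a(\nabla)$ is injective, and so is $\nabla-\xi$ for each $\xi\in\hat X$. Hence $M$ is torsion-free. For large $m$, part (a) shows that the $\sigma_{jk}$ generate a free submodule of $M_m$ of rank $\hat r$, with the finite-dimensional complement $V'\cap M_m$. So $M_m$ is finitely generated of rank $\hat r$. Its submodule $M_{-1}$ has finite codimension, so it is free of rank $\hat r$. The last claim follows from $a(\nabla)M_m\subset M_{m-1}$. ∎

Since $M_{-1}\ne0$, the lemma also shows that $P$ is not empty.

Let $F$ be the bundle on the $\xi$-line whose module of sections is $M_{-1}$. Its fibre at a point $\xi\in\hat X$ is $M/(\nabla-\xi)M$. Define
$$
\hat\nabla s=-zs\qquad(s\in M).
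$$
Since $\hat\nabla(\xi\cdot s)=\xi\cdot\hat\nabla s+s$, this is a meromorphic connection on $F$, regular on $\hat X$. Extend $F$ over $\xi=\infty$ by declaring
$$
\hat\tau_{jk}=\xi\cdot\sigma_{jk}
$$
to be a frame there. Give $\hat\tau_{jk}$ the weight $\beta^j_k$.

For the frame at $\xi_l$, take $k$ with $l(k)=l$. By Lemma 1(b) there is $s_k\in M$ with $s_k=\tau^\infty_k+O(z^{-2})$. Put
$$
\hat\tau_k=(\nabla-\xi_l)s_k=\mu^\infty_kz^{-1}\tau^\infty_k+O(z^{-2}).\tag{4}
$$
These elements give a basis of
$$
M_{-1}/\big((\nabla-\xi_l)M_{-1}+M_{-2}\big)=\operatorname{coker}(A-\xi_l).
$$
So we can complete them to a frame of $F$ at $\xi_l$ by elements of $M_{-2}$. Give $\hat\tau_k$ the weight $\beta^\infty_k$, and give the added elements the weight $0$.

**Proposition 2.** *With these frames and weights, $(F,\hat\nabla)$ has the properties listed in part 2 of the Theorem.*

*Proof.* At $\xi_l$, we have $\hat\nabla M_{-2}\subset M_{-1}$, so the added frame vectors have holomorphic derivative. By (4),
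$$
\hat\nabla\hat\tau_k=-z\hat\tau_k\equiv-\mu^\infty_ks_k=-\frac{\mu^\infty_k}{\xi-\xi_l}\cdot\hat\tau_k\pmod{M_{-1}}.
$$

At infinity, take $m$ large. Let $\Lambda$ be the module generated by $V\cap M_m$ over the local ring of rational functions regular at $\xi=\infty$. For $v\in V'\cap M_m$ we have $v=\xi^{-1}\cdot\nabla v\in\xi^{-1}\Lambda$. By Nakayama's lemma, the $\sigma_{jk}$ generate $\Lambda$. Hence, in the frame $(\hat\tau_{jk})$,
$$
v=O(\xi^{-1})\ \text{ for }v\in V,\qquad v=O(\xi^{-2})\ \text{ for }v\in V'.\tag{5}
$$
By (2), $\nabla((z-p_j)\sigma_{jk})-(1+\mu^j_k)\sigma_{jk}$ lies in $V'$. Therefore
$$
\hat\nabla\hat\tau_{jk}=\sigma_{jk}-\nabla(z\sigma_{jk})=\Big(-p_j-\frac{\mu^j_k}{\xi}\Big)\cdot\hat\tau_{jk}+O(\xi^{-2}).
$$
Finally, the residue formula gives $\deg E=\sum\mu^\infty_k-\sum\mu^j_k=\deg F$. ∎

## 3. The $L^2$-cohomology

This section uses only that $h$ is adapted.

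Let $W$ be the completion of $C_c^\infty(X,E)$ for the norm $(\|u\|^2+\|Du\|^2)^{1/2}$. Call a section $u\in W^{1,2}_{\rm loc}(X)$ *tempered* if $|z|^{-N}u$ is $L^2$ near infinity for some $N$. No condition is imposed at $P$. For one-forms, write $\omega\sim\omega'$ if $\omega-\omega'=D_\xi u$ with $u$ tempered. Let $\rho$ be the distance to $P$.

**Lemma 3.**

(a) *Let $u$ be a $W^{1,2}_{\rm loc}$ section of $E^{\rm sing}$ on a punctured disc at $p_j$. Uniformly for bounded $\xi$, and for almost all sufficiently small $t$,*
$$
\int_{\rho=t}|u|^2\lesssim t^2\int_{\rho=t}|D_\xi u|^2 .
$$

(b) *For $\xi\in\hat X$ there is $R$ such that $\|u\|\lesssim\|D_\xi u\|$ whenever $u,D_\xi u\in L^2$ and $u$ is supported in $|z|\ge R$.*

*Proof.* (a) Write $u=\sum_{k>r_j}u_k\tau^j_k$ and $z-p_j=te^{i\vartheta}$. Then
$$
(D_\xi u)(\partial_\vartheta)=\sum_k(\partial_\vartheta u_k+i\mu^j_ku_k)\tau^j_k+e,\qquad |e|\lesssim t^{1-\max_k\beta^j_k}|u|.
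$$
By Fourier series, $\partial_\vartheta+i\mu$ is bounded below on $L^2(S^1)$ by $\operatorname{dist}(\mu,\mathbb Z)$. Now use $|u|^2\asymp\sum t^{2\beta^j_k}|u_k|^2$ and absorb the error $e$.

(b) In the normalised frame, $D_\xi=d+(A-\xi)dz+O(1/|z|)$. For $\phi\in W^{1,2}(\mathbb C)$ we have $\|\partial_z\phi\|=\|\partial_{\bar z}\phi\|$, so
$$
|c|\,\|\phi\|\le\|(\partial_z+c)\phi\|+\|\partial_{\bar z}\phi\|.
$$
Apply this to each component with $c=\xi_{l(k)}-\xi\neq0$, and absorb the error by taking $R$ large. ∎

**Lemma 4.**

(a) *Let $\omega\in Z_\xi$, or let $\omega=s\,dz$ with $s\in M$. Then $\omega$ has a $W^{1,2}_{\rm loc}$ primitive for $D_\xi$ on a punctured disc at each $p_j$.*

(b) *If $\xi\in\hat X$, $u$ is tempered and $D_\xi u\in L^2$, then $u\in W$.*

*Proof.* Near $p_j$ we treat the two summands separately.

*On $E^{\rm sing}$.* By Lemma 3(a) there is no nonzero flat section on the punctured disc. So $\mathsf m-1$ is invertible, and every closed form has a unique primitive. If $D_\xi u\in L^2$, Lemma 3(a) gives $u/\rho\in L^2$. Cutting $u$ off at $\rho\asymp\varepsilon$ therefore approximates it in the graph norm.

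*On $E^{\rm reg}$.* The metric is comparable to a constant one, and $e^{\xi z}$ conjugates $D_\xi$ to $d$. Take logarithmic cut-offs $0\le\eta_\nu\le1$ that vanish near $p_j$, tend to $1$ elsewhere, and satisfy $\|d\eta_\nu\|\to0$. Multiplying test functions by $\eta_\nu$ shows that a closed $L^2$ form on the punctured disc is closed on the whole disc. So it has primitives, and they all lie in $W^{1,2}$ of the disc. Such a function is a limit of functions vanishing near $p_j$: approximate it by smooth functions and multiply these by $\eta_\nu$.

This proves (a). By a partition of unity and mollification, it remains to prove (b) when $u$ is supported in $|z|\ge R$. Lemma 3(b) applies to $u_\varepsilon=e^{-\varepsilon|z|}u$ and gives
$$
\|u_\varepsilon\|\lesssim\|D_\xi u\|+\varepsilon\|u_\varepsilon\|.
$$
Letting $\varepsilon\to0$ shows that $u\in L^2$. Cutting off at large radii then shows that $u\in W$. ∎

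Thus, for $\xi\in\hat X$,
$$
H_\xi=Z_\xi/D_\xi W=Z_\xi/\!\sim .
$$

### The cocycle

Let $s\in M$ and $\xi\in\hat X$. Let $q=a^N$ with $N\ge2$, and put
$$
u=-\frac1{q(\xi)}\,\frac{q(\nabla)-q(\xi)}{\nabla-\xi}\,s\ \in M.\tag{6}
$$
The second fraction is a polynomial in $\nabla$ and $\xi$. Let $\chi\in C_c^\infty(\mathbb C)$ equal $1$ near $P$. Since $(\nabla-\xi)u=s-q(\nabla)s/q(\xi)$, we have
$$
\boxed{\ \omega:=s\,dz-D_\xi\big((1-\chi)u\big)=\chi s\,dz+(1-\chi)\frac{q(\nabla)s}{q(\xi)}\,dz+u\,d\chi .\ }\tag{7}
$$
This form is closed, and $\omega\sim s\,dz$. If $s\in M_m$, then $q(\nabla)s\in M_{m-N}$. So for $s\in V$ and $N$ large, both $\omega$ and $z\omega$ are in $L^2$.

If $s$ has poles on $P$, we make a further *correction at $P$*. We subtract $D_\xi(\chi_0w)$, where $w$ is a local primitive of $s\,dz$, and $\chi_0$ is a fixed cut-off that equals $1$ near $P$ and is supported in small discs on which $\chi=1$. On those discs the form becomes $(1-\chi_0)s\,dz-w\,d\chi_0$.

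Its $L^2$ norm on the discs is bounded uniformly for bounded $\xi$. For the singular component this follows from Lemma 3(a). For the regular component, take $w=e^{\xi z}\int_{p_j}^ze^{-\xi z}s\,dz$.

In all cases $s\,dz$ is equivalent to an element of $Z_\xi$. Its class $[s]_\xi\in H_\xi$ is independent of the choices.

**Proposition 5.** *For $\xi\in\hat X$, the map $s\mapsto[s]_\xi$ induces an isomorphism $M/(\nabla-\xi)M\to H_\xi$. In particular $\dim H_\xi=\hat r$. Moreover $\|u\|_W\lesssim\|D_\xi u\|$ for $u\in W$.*

*Proof. Kernel.* Elements of $M$ are tempered, so $(\nabla-\xi)M$ maps to zero. Conversely, suppose that $s\,dz=D_\xi u$ with $u$ tempered. Then $u$ is holomorphic on $X$, and it is meromorphic at infinity because it is tempered. At $p_j$, its singular component is meromorphic by Lemma 3(a). Its regular component is holomorphic, because its image under $\partial_z-\xi$ is holomorphic. So $u\in M$ and $s=(\nabla-\xi)u$.

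*Surjectivity.* By Lemma 4, each class has a representative $f=f_1dz+f_2d\bar z$ that vanishes near $P$. Trivialise $E|_{\mathbb C}$ by a holomorphic frame that is meromorphic at infinity. Let $Q=\prod_j(z-p_j)^N$, with $N\ge1$ so large that $f_2/Q\in L^1\cap L^2$ in this frame. Put
$$
v=Q\cdot\Big(\frac1{\pi z}*\frac{f_2}{Q}\Big).
$$
The kernel lies in $L^1+L^\infty$, so the convolution lies in $L^2+L^\infty$. Also $\partial_{\bar z}v=f_2$. Hence $v$ is tempered, is holomorphic near $P$, and vanishes on $P$.

Now $f-D_\xi v=s\,dz$ with $s=f_1-(\nabla-\xi)v$. This form is closed, so $s$ is holomorphic on $X$. It is holomorphic on $P$ because $v$ vanishes there. Its components are entire functions and tempered distributions, hence polynomials. So $s\in V$ and $f\sim s\,dz$.

*The estimate.* The first step with $s=0$, together with Lemma 1(c), shows that $D_\xi:W\to Z_\xi$ is injective. Its cokernel has finite dimension, so its range is closed. The open mapping theorem gives the estimate. ∎

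## 4. The connection and the harmonic equation

Write $D_\xi=S\,dz+T\,d\bar z$, so that $S=\nabla-\xi$. Stars denote formal adjoints. Flatness says that $[S,T]=0$. Expanding $D=D^++\Phi$ gives
$$
[S,S^*]+[T,T^*]=\sum_i[D_i^+,\Phi_i].
$$
So harmonicity is equivalent to
$$
S^*S+T^*T=SS^*+TT^*.\tag{8}
$$

Identify $f_1dz+f_2d\bar z$ with $(f_1,f_2)$. The Dirac operator and its adjoint are
$$
\mathcal D=\begin{pmatrix}S&-T^*\\T&S^*\end{pmatrix},\qquad
\mathcal D^*=\begin{pmatrix}S^*&T^*\\-T&S\end{pmatrix}.
$$
The $L^2$ kernel of $\mathcal D^*$ is $\mathcal H_\xi$. By flatness and (8), $\mathcal D^*\mathcal D$ acts as $D_\xi^*D_\xi$ on each component. So $\mathcal D$ extends to a bounded map $W\oplus W\to L^2$, and by Proposition 5 this map is bounded below.

The dual $W^*$ is a space of distributions on $X$. By Proposition 5 and the Riesz representation theorem, $D_\xi^*D_\xi:W\to W^*$ has a bounded inverse $G$. It depends smoothly on $\xi\in\hat X$, since $D_\xi^*D_\xi$ is polynomial in $\xi$ and $\bar\xi$. Letting $G$ act on each component, we have
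$$
1-\pi=\mathcal D\,G\,\mathcal D^*.\tag{9}
$$
Hence $\pi_\xi$ is smooth in operator norm. Also $\mathcal H_\xi$ is the orthogonal complement of the closed subspace $D_\xi W$ in $Z_\xi$. So the spaces $\mathcal H_\xi\cong H_\xi$ form a smooth bundle of rank $\hat r$, and *the $\hat h$-norm of a class is the least $L^2$ norm of a representative.*

**Lemma 6.** *For each compact $K\subset\hat X$ there is $\varepsilon>0$ such that $\|e^{\varepsilon|z|}f\|\lesssim\|f\|$ for all $\xi\in K$ and $f\in\mathcal H_\xi$.*

*Proof.* The unit vectors of the spaces $\mathcal H_\xi$, for $\xi\in K$, form a compact subset of $L^2$. So there is $R$ such that $\|\pi g\|\le\frac12\|g\|$ for all $g\in L^2$ supported in $|z|\ge R$. For such $g$, (9) gives $\|g\|\lesssim\|\mathcal D^*g\|$.

Take $g=\psi f$ with $\psi=\min(e^{\varepsilon(|z|-R)_+},\nu)-1$. Since $\mathcal D^*f=0$ and $|d\psi|\lesssim\varepsilon(\psi+1)$, we get
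$$
\|\psi f\|\lesssim\varepsilon(\|\psi f\|+\|f\|).
$$
Fix $\varepsilon$ small and let $\nu\to\infty$. ∎

In particular $zf\in L^2$, so the formula defining $\hat D$ makes sense. Its components are $\pi\mathsf S$ and $\pi\mathsf T$, where
$$
\mathsf S=\partial_\xi-z,\qquad\mathsf T=\partial_{\bar\xi}.
$$
Both $\mathsf S$ and $\mathsf T$ commute with $D_\xi$.

**Proposition 7.** *The map $s\mapsto[s]$ identifies $(F,\hat\nabla)|_{\hat X}$ with $(\hat E,\hat D)$. In particular $\hat D$ is flat. Its parallel sections are those stated in the Theorem.*

*Proof.* Let $\omega_\xi\in Z_\xi$ be a smooth $L^2$-valued function of $\xi$ with $z\omega_\xi\in L^2$. Then $\omega-\pi\omega=D_\xi v$, where $v=GD_\xi^*\omega$ is smooth with values in $W$. For $Y=\mathsf S$ or $\mathsf T$, the form $Y(\omega-\pi\omega)=D_\xi(Yv)$ is in $L^2$, and $Yv$ is tempered. By Lemma 4(b), $\pi$ kills this form. Thus
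$$
\pi Y(\pi\omega)=\pi Y\omega .
$$

Apply this to (7), with $s\in V$, $N$ large and $\chi$ fixed. That form is holomorphic in $\xi$, and $\mathsf S\omega\sim-zs\,dz$. So $[s]$ is a smooth section and $\hat D[s]=[-zs]\,d\xi$. Since $V$ generates $M$ by Lemma 1(a), this proves the identification.

By Lemma 6, the same rule applies to $e^{(\xi-\xi_0)z}f$ for $f\in\mathcal H_{\xi_0}$ and $\xi$ near $\xi_0$. This form is killed by $\mathsf S$ and $\mathsf T$, so its class is parallel. ∎

**Proposition 8.** *The metric $\hat h$ is harmonic.*

*Proof.* Put $\mathsf S^*=-\partial_{\bar\xi}-\bar z$ and $\mathsf T^*=-\partial_\xi$. The formal adjoints of $\pi\mathsf S$ and $\pi\mathsf T$ on $\hat E$ are $\pi\mathsf S^*$ and $\pi\mathsf T^*$. By the criterion (8) and polarisation, it suffices to prove
$$
\int_{\hat X}\big(\|\pi\mathsf Sf\|^2+\|\pi\mathsf Tf\|^2\big)=\int_{\hat X}\big(\|\pi\mathsf S^*f\|^2+\|\pi\mathsf T^*f\|^2\big)\tag{10}
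$$
for every compactly supported smooth section $f=(f_1,f_2)$ of $\hat E$.

If the projections $\pi$ are omitted, (10) follows by integration by parts in $\xi$, because $[\mathsf S,\mathsf S^*]=[\mathsf T,\mathsf T^*]=0$. All terms are finite by Lemma 6.

So it suffices to prove (10) with $1-\pi$ in place of $\pi$. Since $\mathcal D^*f=0$, we have $\mathcal D^*Yf=[\mathcal D^*,Y]f$ for each of the four operators $Y$. The commutators give
$$
\mathcal D^*\mathsf Sf=(f_2,0),\quad \mathcal D^*\mathsf Tf=(f_1,0),\quad \mathcal D^*\mathsf S^*f=(0,f_1),\quad \mathcal D^*\mathsf T^*f=(0,-f_2).
$$
By (9), $\|(1-\pi)g\|^2=\langle G\mathcal D^*g,\mathcal D^*g\rangle$. So both integrands equal $\langle Gf_1,f_1\rangle+\langle Gf_2,f_2\rangle$. ∎

We take $F$ as the extension of $\hat E$. Parts 1 and 2 of the Theorem are now proved.

## 5. The transformed metric is adapted

### Upper bounds

We show that the normalised frames of §2 are bounded for $\hat h$. It suffices to exhibit small representatives.

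**Elements $s\in M_{-2}$, as $\xi\to\xi_l$.** The form $s\,dz$ is already $L^2$ at infinity. The correction at $P$ gives $|[s]|_{\hat h}\lesssim1$.

**The elements $\hat\tau_k$, as $\xi\to\xi_l$.** Put $L=|\xi-\xi_l|^{-1}$ and $\beta=\beta^\infty_k$. Then $|a(\xi)|\asymp L^{-1}$. Use (7) with $s=s_k$ and $q=a^2$. Take $\chi=1$ on $|z|\le L$ and $\chi=0$ on $|z|\ge2L$, with $\|d\chi\|\lesssim1$.

By (3), each section $\nabla^ia(\nabla)^ms_k$ is a constant multiple of $z^{-m}\tau^\infty_k$, up to $O(z^{-m-1})$. Since $\beta<1$, its norm is $\lesssim|z|^{-m-\beta}$. Formula (6) reads
$$
u=-\frac{a(\nabla)-a(\xi)}{\nabla-\xi}\Big(\frac{s_k}{a(\xi)}+\frac{a(\nabla)s_k}{a(\xi)^2}\Big),
$$
so $|u|\lesssim L^{1-\beta}$ on the support of $d\chi$. After the correction at $P$, the three terms of (7) have norms at most a constant times
$$
1+\Big(\int_1^Lt^{1-2\beta}dt\Big)^{1/2},\qquad L^2\Big(\int_L^\infty t^{-3-2\beta}dt\Big)^{1/2},\qquad L^{1-\beta}.
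$$
Each is $\lesssim L^{1-\beta}$. Since $[\hat\tau_k]=(\xi-\xi_l)[s_k]$, we obtain
$$
|\hat\tau_k|_{\hat h}\lesssim|\xi-\xi_l|^{\beta^\infty_k}.
$$

**The elements $\hat\tau_{jk}$, as $\xi\to\infty$.** Put $\varepsilon=|\xi|^{-1}$ and $\beta=\beta^j_k$. Use (7) with $s=\sigma_{jk}$ and a fixed $q=a^N$ such that $q(\nabla)s\in M_{-2}$. Let $\delta=\deg q\ge2$. Take $\chi=1$ on $\rho\le\varepsilon$ and $\chi=0$ on $\rho\ge2\varepsilon$, with $\|d\chi\|\lesssim1$.

By (2), $|\nabla^is|\lesssim\rho^{\beta-i}$ near $P$. By (6), $u=\sum_{i<\delta}c_i(\xi)\nabla^is$ with $|c_i(\xi)|\lesssim\varepsilon^{i+1}$. So $|u|\lesssim\varepsilon^{1+\beta}$ on the support of $d\chi$. The three terms of (7) have norms at most a constant times
$$
\Big(\int_0^\varepsilon t^{1+2\beta}dt\Big)^{1/2},\qquad \varepsilon^\delta\Big(1+\int_\varepsilon^1t^{1+2\beta-2\delta}dt\Big)^{1/2},\qquad\varepsilon^{1+\beta}.
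$$
Each is $\lesssim\varepsilon^{1+\beta}$, because $\delta>1+\beta$. Since $[\hat\tau_{jk}]=\xi[\sigma_{jk}]$, we obtain
$$
|\hat\tau_{jk}|_{\hat h}\lesssim|\xi|^{-\beta^j_k}.
$$

Thus the Gram matrix $\hat\gamma$ of the normalised frame of $\hat E$ is bounded at every puncture.

### Lower bounds

Let $\operatorname{pdeg}E$ be $\deg E$ plus the sum of all the weights. Let $e$ be a holomorphic frame of $\det E$ over $\mathbb C$ that is meromorphic at infinity. It vanishes there to order $\deg E$. Put
$$
\varphi=\log|e|^2-2\sum_{j=1}^n\sum_{k}\beta^j_k\log|z-p_j|.
$$
This function is harmonic on $X$. Indeed, a local flat frame $e_0$ of $\det E$ satisfies $d\log|e_0|=-\operatorname{tr}\Phi$, which is coclosed because $h$ is harmonic, and $e/e_0$ is holomorphic without zeros. From the definitions,
$$
\begin{aligned}
\varphi&=\log\det\gamma+O(1)&&\text{at }p_j,\\
\varphi&=\log\det\gamma-2\operatorname{pdeg}(E)\log|z|+O(1)&&\text{at }\infty.
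\end{aligned}\tag{11}
$$
So far we have not used that $h$ is adapted.

Since $h$ is adapted, $\log\det\gamma$ is bounded. Hence $\varphi$ extends harmonically to $\mathbb C$, and the mean value property on large circles gives $\operatorname{pdeg}E=0$. The transform has the same degree and the same nonzero weights, so $\operatorname{pdeg}\hat E=0$.

Now form the corresponding function $\hat\varphi$ for $(\hat E,\hat h)$. It is harmonic on $\hat X$ by Proposition 8. It is bounded above, by (11) and the upper bounds. By Liouville's theorem it is constant.

Then (11) shows that $\det\hat\gamma$ is bounded away from zero. Since $\hat\gamma$ is bounded, Cramer's rule shows that $\hat\gamma^{-1}$ is bounded. This proves part 3. ∎

## 6. Inversion

By parts 1–3, the whole construction applies to $(\hat E,\hat D,\hat h)$. Denote the resulting objects of §2 by $\hat M$, $\hat M_m$, $\hat V$ and $\hat\sigma_k$.

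**The connection.** By construction $\hat V=M_{-1}$. Lemma 1(a) for $\hat E$ and Lemma 1(b) for $E$ give
$$
\hat M=\mathbb C[\hat\nabla]\hat V=\mathbb C[z]M_{-1}=M.
$$
Lemma 1(a) and (5) give $\hat M_{-1}=V$. So, over the affine line, the second transform has module of sections $V$. Its coordinate acts by $\hat\nabla=-z$, and its covariant derivative acts by $s\mapsto-\xi\cdot s=-\nabla s$. This is the pull-back of $(E,D)$ by $z\mapsto-z$.

**The parabolic structure.** At the puncture $-p_j$, recipe (4) gives the frame vectors
$$
(\hat\nabla+p_j)\hat\tau_{jk}=-(z-p_j)\nabla\sigma_{jk}=-\mu^j_k\tau^j_k+O(z-p_j),
$$
of weight $\beta^j_k$. The remaining frame vectors have weight $0$.

At infinity the frame is $(\hat\nabla\hat\sigma_k)$. Here $\hat\sigma_k\in M_{-1}$ agrees with $\hat\tau_k$ at $\xi_{l(k)}$ and vanishes at the other points of $\hat P$. Since $\xi$ acts on $M_{-1}/M_{-2}$ by the diagonal matrix $A$, it follows that $\hat\sigma_k\equiv\hat\tau_k$ modulo $M_{-2}$. By (4),
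$$
\hat\nabla\hat\sigma_k=-\mu^\infty_k\tau^\infty_k+O(z^{-1}),
$$
and this vector has weight $\beta^\infty_k$. So the extension over infinity, the filtrations and the weights are those of $E$.

**The metric.** We now have two adapted harmonic metrics on $(E,D)$: the original $h$, and the metric $h'$ coming from the second transform. The identity $\iota:(E,h)\to(E,h')$ is a bounded flat section of the Hom bundle, whose induced metric is harmonic. In that bundle $D^+\iota=-\Phi\iota$, and the harmonic equation gives
$$
\Delta|\iota|^2=4\sum_i|\Phi_i\iota|^2 .
$$
By Liouville's theorem $|\iota|$ is constant, so $\Phi\iota=0=D^+\iota$. Thus $\iota$ intertwines the unitary parts and the self-adjoint parts separately, and $\iota^*$ is flat too.

Hence $\iota(\iota^*\iota)^{-1/2}$ is a flat isometry. It preserves the extensions and the parabolic structures, since these are determined by the growth of norms. This proves part 4. ∎
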